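\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\vspace{3mm}}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{\cal K}^n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polynomiality and Monotonicity of Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We answer two questions of Alesker and V. Milman on polynomial valuations.
If a continuous valuation is a polynomial on the translates of each convex
body, then the degrees of these polynomials are bounded. The Steiner
coefficients of the even moments are monotone on the convex bodies containing
the origin. For moments of arbitrary real order $p\ge0$, we determine exactly
which coefficients are monotone.
\end{abstract}

\section{Introduction and Main Results}

We write $\K$ for the set of non-empty compact convex subsets of $\R^n$,
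$n\ge2$, with the topology of the Hausdorff metric, and $\K_o$ for the set of
those which have the origin as an interior point. The unit ball is $B^n$, and
its boundary is $S^{n-1}$. A function $\varphi$ on $\K$, with values in an
abelian group, is a {\em valuation} if
\[ \varphi(K)+\varphi(L)=\varphi(K\cup L)+\varphi(K\cap L) \]
for all $K,L\in\K$ with convex union. For a real valued valuation we put
\[ \varphi_K(x)=\varphi(K+x)\qquad\mbox{for }x\in\R^n. \]
One calls $\varphi$ {\em polynomial} if there is a number $d$, independent of
$K$, such that every $\varphi_K$ is a polynomial of degree at most $d$.

Polynomial valuations were introduced by Pukhlikov and Khovanskii \cite{PK},
who extended to them a large part of the translation invariant theory; see
\cite{KKT} for recent work in the plane. Alesker \cite[Theorem B]{Ale} found
the rotation invariant ones, and so generalized Hadwiger's characterization of
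the intrinsic volumes. In his result, $\Theta_0,\dots,\Theta_{n-1}$ are the
support measures.

\A

\noindent{\bf Theorem.} {\em For $n\ge3$, every continuous, $SO(n)$ invariant
polynomial valuation on $\K$ has the form
\[ \varphi(K)=\sum_{i=0}^{n-1}\int p_i(|x|^2,\langle x,u\rangle)\,
   \Theta_i(K,\D(x,u)) \]
with polynomials $p_0,\dots,p_{n-1}$ in two variables.}

\A

We are concerned with two of the problems stated in \cite[Section 7]{Ale}, and
we know of no earlier solution of either. Question 1 asks whether, for
continuous valuations, the uniform bound in the definition of polynomiality is
automatic. Alesker noted that on the real line this follows from Baire's
theorem. It is true in every dimension, and under a weaker hypothesis.

\A

\noindent{\bf Theorem 1.} {\em Let $\varphi:\K\to\R$ be a continuous valuation.
If $\varphi_K$ is a polynomial for every $K\in\K$, or merely for every $K$ in a
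non-meagre subset of $\K$, then $\varphi$ is a polynomial valuation.}

\A

\noindent{\bf Remarks.} Thus a continuous valuation is either polynomial, or
$\varphi_K$ fails to be a polynomial for most $K$ in the sense of Baire
category. In Section 3 we show by examples that continuity cannot be omitted,
and that it is not enough to impose the hypothesis on all polytopes.

\A

For rotation invariant valuations the situation is different. Here it suffices
to test simplices, so that Alesker's classification holds under this assumption
already.

\A

\noindent{\bf Theorem 2.} {\em Let $\varphi:\K\to\R$ be a continuous, $SO(n)$
invariant valuation. If $\varphi_S$ is a polynomial for every simplex $S$ of
dimension at most $n$, then $\varphi$ is a polynomial valuation.}

\A

The second problem concerns the basic examples of the theory. For a real number
$p\ge0$ and an integer $j\ge0$, let
\[ M_{p,j}(K)=\frac{\D^j}{\D\eps^j}\Big|_{\eps=0+}
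   \int_{K+\eps B^n}|x|^p\,\D x\qquad\mbox{for }K\in\K_o. \]
If $p$ is an even integer, the same formula defines a continuous polynomial
valuation on all of $\K$. For $p=0$ one obtains multiples of the intrinsic
volumes, and these are {\em monotone}, that is, increasing under set inclusion.
Question 3 of \cite{Ale}, which is due to V. Milman, asks whether $M_{p,j}$ is
monotone on the origin-symmetric convex bodies for every even $p$; compare also
Theorem 6.1 of that paper and the remark following it. The answer is
affirmative, and symmetry is not needed.

\A

\noindent{\bf Theorem 3.} {\em Let $p\ge0$, and let $j\ge0$ be an integer.}\\[2mm]
(a) {\em If $p$ is an even integer, then $M_{p,j}(K)\le M_{p,j}(L)$ for all
$K,L\in\K$ with $0\in K\subseteq L$.}\\[2mm]
(b) {\em If $j\le p+1$, then $M_{p,j}$ is monotone on $\K_o$.}\\[2mm]
(c) {\em In all other cases, $M_{p,j}$ is not monotone on the origin-symmetric
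bodies in $\K_o$.}

\A

The even powers in Milman's question are distinguished among all weights. For
a continuous function $w$ on $\R^n$ which is of class $C^\infty$ outside the
origin, define $M_{w,j}$ on $\K_o$ as above, with $w(x)$ in place of $|x|^p$.

\A

\noindent{\bf Theorem 4.} {\em Suppose that $w$ is even. The functionals
$M_{w,0},M_{w,1},\dots$ are all monotone on the origin-symmetric bodies in
$\K_o$ if and only if
\[ w(x)=\sum_{q=0}^\infty a_q|x|^{2q}\qquad\mbox{for }x\in\R^n \]
with constants $a_q\ge0$.}

\A

The proof of Theorem 1 combines Baire's theorem, as suggested by Alesker's
remark, with the invertibility of polytopes in the Minkowski ring. For
Theorems 3 and 4 we test monotonicity by the sign of a first variation. This
method was used by Bernig and Fu \cite{BF} for translation invariant
valuations.

\section{Results on polytopes and parallel bodies}

Our general reference for convex bodies is \cite{Sch}. We first recall the
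algebraic description of valuations on polytopes and draw two consequences
from it. Then we prove the criterion on which Theorems 3 and 4 rest.

Let $[P]$ be the indicator function of a polytope $P$, and let $Z$ be the group
of functions on $\R^n$ generated by all $[P]$. Part (a) of the following lemma
goes back to Volland \cite{Vol} and Groemer \cite{Gro}. For part (b), see
Pukhlikov and Khovanskii \cite{PK}, and compare McMullen \cite{McM}.

\A

\noindent{\bf Lemma 1.} (a) {\em For every valuation $\psi$ on the polytopes of
$\R^n$, with values in an abelian group, there is a homomorphism $\bar\psi$ on
$Z$ with $\bar\psi([P])=\psi(P)$.}\\[2mm]
(b) {\em The rule $[P]*[Q]=[P+Q]$ makes $Z$ a commutative ring with identity
$[\{0\}]$. For every non-empty polytope $P$, the element $[P]$ is invertible.}

\A

This leads to a unique continuation property.

\A

\noindent{\bf Lemma 2.} {\em Let ${\cal U}\subseteq\K$ be non-empty, open and
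invariant under translations. If a valuation $\psi$ on polytopes, with values
in an abelian group, vanishes on the polytopes in ${\cal U}$, then $\psi=0$.}

\A

\noindent{\em Proof.} Choose a polytope $P\in{\cal U}$. By the assumptions on
${\cal U}$, there is a number $\delta>0$ such that $P+Q\in{\cal U}$ for every
polytope $Q$ of diameter less than $\delta$, whatever its position. The
indicator functions of these polytopes $Q$ generate $Z$, as one sees by
repeated cutting with hyperplanes. Hence $\bar\psi([P]*f)=0$ for all $f\in Z$.
By Lemma 1 (b), every element of $Z$ is of the form $[P]*f$. \hfill $\Box$

\A

Let $Z_k\subseteq Z$ be the subgroup generated by the polytopes of dimension at
most $k$. A {\em flag} of a $k$-simplex $S$ is a chain
$F_0\subset\dots\subset F_k=S$ of faces with $\dim F_i=i$. We need the familiar
signed form of the barycentric subdivision.

\A

\noindent{\bf Lemma 3.} {\em Let $S$ be a $k$-simplex, $k\ge1$. For each
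non-empty face $F$ of $S$, let $z_F\in{\rm aff}\,F$ be a point which does not
lie in the affine hull of a proper face of $F$. Then, with suitable signs,
\[ [S]\equiv\sum\pm\,[{\rm conv}\{z_{F_0},\dots,z_{F_k}\}]
   \quad\mbox{modulo }Z_{k-1}, \]
where the sum extends over the flags of $S$.}

\A

\noindent{\em Proof.} Let $\dim F\ge1$. For a generic point
$y\in{\rm aff}\,F$, follow the ray from $z_F$ through $y$ beyond the point $y$.
The number of its exits from $F$ minus the number of its entries is $[F](y)$.
Therefore, almost everywhere in ${\rm aff}\,F$,
\[ [F]=\sum_G\pm\,[{\rm conv}(G\cup\{z_F\})]. \]
Here $G$ runs through the facets of $F$, and the sign is positive if $z_F$ and
$F$ lie on the same side of ${\rm aff}\,G$. An identity valid almost everywhere
in ${\rm aff}\,G$ gives one for the corresponding pyramids with apex $z_F$. By
induction, the two sides of the assertion agree almost everywhere in
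${\rm aff}\,S$.

Their difference $f$ thus vanishes outside finitely many hyperplanes
$H_1,\dots,H_m$ of ${\rm aff}\,S$. Expanding the pointwise product
$f\prod_i(1-{\bf 1}_{H_i})=0$, we obtain $f\in Z_{k-1}$. \hfill $\Box$

\A

We turn to parallel bodies. The support measure $\Theta_i(K,\cdot)$ is
concentrated on the pairs $(x,u)$ for which $u$ is an outer unit normal vector
of $K$ at $x$. It is a weakly continuous valuation in $K$. For a polytope $P$,
\begin{equation}\label{facets}
\int f\,\D\Theta_{n-1}(P,\cdot)=\sum_{u\in S^{n-1}}\int_{F(P,u)}f(x,u)\,
\D{\cal H}^{n-1}(x),
\end{equation}
where $F(P,u)$ is the face with outer normal vector $u$; only finitely many
terms are different from zero. The local Steiner formula gives
\[ \int_{K+\eps B^n}w=\int_K w+\sum_{i=0}^{n-1}\binom{n-1}{i}
   \int_0^\eps t^{n-1-i}\int w(x+tu)\,\Theta_i(K,\D(x,u))\,\D t. \]
For these facts, see \cite[Section 4.2]{Sch}. If $rB^n\subseteq K$, then
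$|x+tu|\ge r$ in the last integral. It follows that $M_{w,j}$ is well defined
and continuous on $\K_o$. If $w$ is a polynomial, the same is true on $\K$.

Let $K\in\K_o$ be of class $C^\infty_+$, with support function $h$. Its boundary
point with outer normal vector $u$ is $x(u)=\nabla h(u)$, and the restriction
$A(u)$ of the Hessian of $h$ to $u^\perp$ is positive definite. We define
\begin{equation}\label{density}
\rho_j(K,u)=\frac{\D^j}{\D\eps^j}\Big|_{\eps=0}
\big[w(x(u)+\eps u)\det(A(u)+\eps I)\big].
\end{equation}
Suppose that $f$ is smooth and that $h+tf$ is the support function of a body
$K_t\in\K_o$ of class $C^\infty_+$, for $t$ in some interval. The boundary of
$K_t+\eps B^n$ is parametrized by $u\mapsto x_t(u)+\eps u$. This map has
Jacobian $\det(A_t(u)+\eps I)$, and its normal velocity with respect to $t$ is
$f(u)$. Hence
\[ \frac{\partial}{\partial t}\int_{K_t+\eps B^n}w
  =\int_{S^{n-1}}f(u)\,w(x_t(u)+\eps u)\det(A_t(u)+\eps I)\,\D u, \]
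where $\D u$ denotes spherical Lebesgue measure. Both sides are smooth in
$(t,\eps)$, and differentiation with respect to $\eps$ yields
\begin{equation}\label{variation}
\frac{\D}{\D t}M_{w,j}(K_t)=\int_{S^{n-1}}f(u)\rho_j(K_t,u)\,\D u.
\end{equation}

In the next lemma, $\partial_u$ is the derivative in the direction $u$, and
$(C_k)$ stands for the condition
\[ \partial_u^k w(x)\ge0\qquad\mbox{for all }x\in\R^n\setminus\{0\},\;
   u\in S^{n-1}\mbox{ with }\langle x,u\rangle\ge0. \]

\A

\noindent{\bf Lemma 4.} (a) {\em If $(C_0),\dots,(C_j)$ hold, then $M_{w,j}$ is
monotone on $\K_o$.}\\[2mm]
(b) {\em If $w$ is even and $M_{w,j}$ is monotone on the origin-symmetric bodies
in $\K_o$, then $(C_j)$ holds.}

\A

\noindent{\em Proof.} (a) In (\ref{density}) we have
$\langle x(u),u\rangle=h(u)>0$, and the determinant is a polynomial in $\eps$
with positive coefficients. The Leibniz rule shows that $\rho_j\ge0$. If
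$K\subseteq L$ are bodies in $\K_o$ of class $C^\infty_+$, we apply
(\ref{variation}) to $K_t=(1-t)K+tL$. Since $f=h_L-h_K\ge0$, we get
$M_{w,j}(K)\le M_{w,j}(L)$.

For general $K\subseteq L$ in $\K_o$, average both support functions against
the same smooth probability density on $SO(n)$, concentrated near the identity,
and add the same small ball to both bodies. This gives approximating bodies of
class $C^\infty_+$ and preserves the inclusion. The assertion follows by
continuity.

(b) Let $E$ be an ellipsoid with center $0$, and let $f\ge0$ be smooth and even.
For small $t\ge0$, the functions $h_E+tf$ define an increasing family of
origin-symmetric bodies of class $C^\infty_+$. By (\ref{variation}),
$\int f\rho_j(E,\cdot)\ge0$. Since $\rho_j(E,\cdot)$ is even and continuous, it
is non-negative.

Now fix $x\in\R^n$ and $u\in S^{n-1}$ with $\langle x,u\rangle>0$. For
$\lambda>0$, define $E$ by the positive definite quadratic form
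\[ h_E(v)^2=\langle x,v\rangle^2+
   \lambda\langle x,u\rangle\big(|v|^2-\langle u,v\rangle^2\big). \]
Differentiation at $v=u$ gives $x(u)=x$ and $A(u)=\lambda I$. Therefore,
\[ 0\le\rho_j(E,u)=\lambda^{n-1}\partial_u^jw(x)+O(\lambda^{n-2})
   \qquad\mbox{as }\lambda\to\infty. \]
Thus $\partial_u^jw(x)\ge0$. By continuity, this extends to $x\ne0$ with
$\langle x,u\rangle=0$. \hfill $\Box$

\section{Proof of Theorem 1}

Let $E_d$ be the space of real polynomials on $\R^n$ of degree at most $d$, and
put
\[ {\cal A}_d=\{K\in\K:\varphi_K\in E_d\}. \]
This set is invariant under translations. It is also closed. Indeed,
$K_m\to K$ implies $\varphi_{K_m}\to\varphi_K$ pointwise, and the
finite-dimensional space $E_d$ is closed under pointwise limits. By assumption,
the union of the sets ${\cal A}_d$ is not meagre. (If it is all of $\K$, this is
Baire's theorem.) Hence, for some $d$, the interior ${\cal U}$ of ${\cal A}_d$
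is not empty. It is again invariant under translations.

For a polytope $P$, let $\psi(P)$ be the class of $\varphi_P$ in the quotient
space $C(\R^n)/E_d$. Then $\psi$ is a valuation which vanishes on the polytopes
in ${\cal U}$. By Lemma 2, it vanishes identically. Thus ${\cal A}_d$ contains
all polytopes and, being closed, is equal to $\K$. This proves Theorem 1.
\hfill $\Box$

\A

We now give the two examples announced in the introduction. Fix a unit vector
$e$ and pairwise disjoint spherical caps, all contained in one open hemisphere,
with centers $u_1,u_2,\dots$ Let $P_k$ be an $(n-1)$-dimensional polytope in
$u_k^\perp$.

\A

\noindent{\bf Example 1.} Let $g_k:S^{n-1}\to[0,1]$ be continuous and supported
in the $k$th cap, with $g_k(u_k)=1$. The function
\[ f(x,u)=\sum_{k=1}^\infty g_k(u)\frac{\langle x,e\rangle^k}{k!} \]
is continuous, so $\varphi(K)=\int f\,\D\Theta_{n-1}(K,\cdot)$ is a continuous
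valuation. For fixed $u$, at most one term of the series is present. By
(\ref{facets}), $\varphi_P$ is a polynomial for every polytope $P$. However,
$\varphi_{P_k}$ has degree $k$.

\A

\noindent{\bf Example 2.} The ring $R=\R[[\partial_1,\dots,\partial_n]]$ acts by
differentiation on the space $E$ of all polynomials. The $R$-module $E$ is
isomorphic to the module of inverse polynomials, and hence is injective
\cite{Nor}. Define $\Psi=(\Psi_1,\Psi_2,\dots):\K\to E^{\mathbb N}$ by
\[ \Psi_k(K)(x)=\int_{\R^n\times\{u_k\}}\langle x+y,e\rangle^k\,
   \Theta_{n-1}(K,\D(y,u)). \]
This is a valuation, and Taylor's formula gives
$\Psi(K+z)=\exp(\langle z,\partial\rangle)\Psi(K)$. By injectivity, summation of
finitely supported sequences extends to an $R$-linear map
$\Lambda:E^{\mathbb N}\to E$. The real valued valuation
$\varphi(K)=(\Lambda\Psi(K))(0)$ satisfies $\varphi_K=\Lambda\Psi(K)\in E$ for
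every $K\in\K$. Again, $\varphi_{P_k}=\Psi_k(P_k)$ has degree $k$. So Theorem 1
fails without continuity.

\section{Proof of Theorem 2}

We show by induction on $k$ that there is a number $d_k$ such that
$\varphi_P\in E_{d_k}$ for all polytopes $P$ of dimension at most $k$. The case
$k=n$ gives the theorem, since ${\cal A}_{d_n}$ is closed. For $k=0$ the claim is
clear, because all one-point sets are translates of each other.

Let $k\ge1$, and suppose that $d_{k-1}$ has been found. Let $T$ be the open set
of affinely independent tuples $s=(s_0,\dots,s_k)$ in $(\R^n)^{k+1}$. For
$s\in T$ with convex hull $S$, let $D(s)$ be the least integer $d\ge d_{k-1}$
with $\varphi_S\in E_d$. We apply Lemma 1 (a) to the valuation
$P\mapsto\varphi_P$. Its extension maps $Z_{k-1}$ into $E_{d_{k-1}}$, and so
Lemma 3 gives
\begin{equation}\label{flags}
D(s)\le\max D(z_{F_0},\dots,z_{F_k}).
\end{equation}
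The maximum is taken over the flags of $S$, and the points $z_F$ may be chosen
in any way permitted by that lemma.

Let $\Omega\subseteq T$ be the open set of tuples in a neighborhood of which $D$
is bounded. The sets $\{D\le d\}$ are closed in $T$ and cover $T$. By Baire's
theorem, $\Omega$ is dense. For $\vartheta\in SO(n)$ and $y\in\R^n$ we have
\[ \varphi_{\vartheta S+y}(x)=\varphi_S(\vartheta^{-1}(x+y)), \]
hence $D$ and $\Omega$ are invariant under proper rigid motions.

We assert that $\Omega=T$. Fix $s\in T$, with convex hull $S$, and a flag
$F_0\subset\dots\subset F_k$ of $S$. Put
\[ O={\rm relint}\,F_0\times\dots\times{\rm relint}\,F_k\subset T. \]
First we check that $\Omega\cap O$ is dense in $O$. Let $z\in O$, and choose
$z^m\in\Omega$ with $z^m\to z$. The orthonormal $k$-frames obtained by the
Gram--Schmidt process from $z^m_1-z^m_0,\dots,z^m_k-z^m_0$ converge to the
corresponding frame of $z$. Hence there are proper rigid motions $g_m$,
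converging to the identity, which carry $z^m_0$ to $z_0$ and the frame of $z^m$
to that of $z$. Then $g_mz^m_i\in{\rm aff}\,F_i$ for all $i$, and
$g_mz^m\to z$. For large $m$ we thus have $g_mz^m\in\Omega\cap O$, as required.

Consequently, in the product of the relative interiors of all non-empty faces
of $S$, the condition $(z_{F_0},\dots,z_{F_k})\in\Omega$ defines an open dense
set. As there are only finitely many flags, we can choose points
$z_F\in{\rm relint}\,F$ satisfying this condition for all flags at once. Now let
$s$ vary, keeping the barycentric coordinates of these points fixed. The tuples
on the right side of (\ref{flags}) vary continuously, so that this side stays
bounded near $s$. Hence $s\in\Omega$. We have proved that $\Omega=T$, and it
follows that $D$ is bounded on compact subsets of $T$.

It remains to deal with nearly degenerate simplices. Here we use the signs in
Lemma 3. With $\kappa_i$ denoting the volume of the $i$-dimensional unit ball,
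choose $c>0$ such that
\[ 2c(i+1)\kappa_{i-1}<\kappa_i\qquad\mbox{for }i=1,\dots,k. \]
The set
\[ C=\{z\in T:|z_i|\le2\mbox{ for all }i,\;
  {\rm dist}(z_i,{\rm aff}\{z_0,\dots,z_{i-1}\})\ge c\mbox{ for }i\ge1\} \]
is compact. Let $d_k$ be the maximum of $D$ on $C$.

Let $S\subseteq B^n$ be any $k$-simplex, and let $F$ be a face of $S$ of
dimension $i\ge1$. In ${\rm aff}\,F$, consider the unit ball around a vertex of
$F$. By the choice of $c$, it is not covered by the $c$-neighborhoods of the
affine hulls of the $i+1$ facets of $F$. Take for $z_F$ a point of this ball
which is not covered. If $F$ is a vertex, $z_F$ is that vertex. Along each flag
we have ${\rm aff}\{z_{F_0},\dots,z_{F_{i-1}}\}={\rm aff}\,F_{i-1}$, so that all
tuples on the right side of (\ref{flags}) belong to $C$. Therefore,
$\varphi_S\in E_{d_k}$.

Finally, every $k$-dimensional polytope can be dissected into translates of
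simplices contained in $B^n$. Since $d_k\ge d_{k-1}$, Lemma 1 (a) shows that the
same bound holds for all polytopes of dimension at most $k$. The induction is
complete, and Theorem 2 is proved. \hfill $\Box$

\section{Proofs of Theorems 3 and 4}

Let $w(x)=|x|^p$. For $u\in S^{n-1}$, write $s=\langle x,u\rangle$ and
$r=|x-su|$. Then
\begin{equation}\label{line}
w(x+\eps u)=\big(r^2+(s+\eps)^2\big)^{p/2}.
\end{equation}
By homogeneity and continuity, $(C_k)$ holds if and only if the $k$th
derivative of
\[ g(s)=(1+s^2)^{p/2} \]
is non-negative on $[0,\infty)$.

\A

\noindent{\bf Lemma 5.} {\em We have $g^{(k)}\ge0$ on $[0,\infty)$ if and only if
$p$ is an even integer or $k\le p+1$.}

\A

\noindent{\em Proof.} If $p$ is an even integer, then $g$ is a polynomial with
non-negative coefficients. In general, differentiating $(1+s^2)g'=psg$ gives
\begin{equation}\label{rec}
(1+s^2)g^{(k+1)}=(p-2k)s\,g^{(k)}+k(p-k+1)g^{(k-1)}\qquad\mbox{for }k\ge1.
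\end{equation}
Put $Q_k=(1+s^2)^{k-p/2}g^{(k)}$. Then $Q_0=1$ and $Q_1=ps$, and (\ref{rec})
yields
\[ Q_k'=k(p-k+1)Q_{k-1},\qquad Q_k(0)=(k-1)(p-k+2)Q_{k-2}(0) \]
for $k\ge2$. Thus $Q_k$ is a polynomial of degree at most $k$, and for
$k\le p+1$ its coefficients are non-negative. This proves the sufficiency. It
also shows that $g^{(k)}(s)\to0$ as $s\to\infty$ whenever $k>p$.

Conversely, let $k>p+1$ and $g^{(k)}\ge0$ on $[0,\infty)$. Then $g^{(k-1)}$
increases to zero and hence is non-positive. If $k-1\le p+1$, it is also
non-negative, so it vanishes. Otherwise we have $k-2>p$, and $g^{(k-2)}$
decreases to zero. One of the two monotone functions $g^{(k-1)},g^{(k-2)}$ is a
derivative of odd order of the even function $g$. It is zero at the origin and
tends to zero at infinity, so it vanishes. In either case $g$ is a polynomial,
which means that $p$ is an even integer. \hfill $\Box$

\A

\noindent{\em Proof of Theorem 3.} If $p$ is an even integer or $j\le p+1$, then
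Lemma 5 gives $(C_0),\dots,(C_j)$, and $M_{p,j}$ is monotone on $\K_o$ by
Lemma 4 (a). This contains part (b). For part (a), we apply it to
$K+\delta B^n\subseteq L+\delta B^n$ and let $\delta$ tend to zero, using the
continuity of $M_{p,j}$ on $\K$. In the remaining cases $(C_j)$ fails, by
Lemma 5, and part (c) follows from Lemma 4 (b). \hfill $\Box$

\A

The condition $0\in K$ in part (a) cannot be dropped. For a ball, a direct
computation gives
\[ M_{2,n}(y+\delta B^n)=n!\,\kappa_n\Big(|y|^2+\frac{n(n+1)}{2}\,\delta^2\Big). \]
If $|e|=1$ and $\delta>0$ is small, the ball $(1-\delta)e+\delta B^n$ therefore
has a smaller value than its subset $\{e\}$.

\A

\noindent{\em Proof of Theorem 4.} If $w$ has the stated form, then (\ref{line})
and termwise differentiation show that all conditions $(C_k)$ hold. Lemma 4 (a)
gives the monotonicity, even on $\K_o$.

Conversely, suppose that all $M_{w,j}$ are monotone on the origin-symmetric
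bodies. By Lemma 4 (b), all conditions $(C_k)$ hold. Let $x\ne0$, and let $u$ be
a unit vector orthogonal to $x$. Applying $(C_1)$ to $u$ and to $-u$, we get
$\partial_uw(x)=0$. Hence $w$ is constant on spheres around the origin, say
$w(x)=G(|x|^2)$, where $G$ is continuous on $[0,\infty)$ and smooth on
$(0,\infty)$. Since $w(x+\eps u)=G(|x|^2+\eps^2)$, condition $(C_{2k})$ gives
\[ 0\le\partial_u^{2k}w(x)=\frac{(2k)!}{k!}\,G^{(k)}(|x|^2)
   \qquad\mbox{for }k=0,1,\dots \]
So $G$ is absolutely monotone on $[0,\infty)$. By Bernstein's theorem
\cite[Chapter IV, \S3]{Wid}, such a function is the sum of an everywhere
convergent power series with non-negative coefficients. This proves Theorem 4.
\hfill $\Box$

\section{Open Problems}

The proof of Theorem 2 uses the transitivity of $SO(n)$ on positively oriented
frames. Example 1, on the other hand, is excluded already by transitivity on
the sphere.

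\A

\noindent{\bf Problem 1.} {\em Does Theorem 2 remain true if $SO(n)$ is replaced
by a closed subgroup acting transitively on $S^{n-1}$?}

\A

By Theorem 3, the valuations $M_{2q,j}$ belong to the convex cone of continuous,
rotation invariant polynomial valuations which are monotone on $\K_o$.

\A

\noindent{\bf Problem 2.} {\em What are the extreme rays of this cone?}

\end{document}
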